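\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gs}{\mathsf{g}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp conditions for the essential m-dissipativity of degenerate infinite dimensional stochastic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when smooth cylinder functions are a core, in $L^2$ of the invariant measure, for the Kolmogorov operator of a degenerate infinite dimensional stochastic Hamiltonian system with potential $\Phi$. Let $b=K_{22}^{-1/2}K_{12}D\Phi$ be the force measured in units of the noise. For general multiplicative noise we prove essential m-dissipativity whenever $|b|$ has a majorant in $L^4$, depending only on the position, whose gradient is in $L^2$. For diagonal additive noise, $|b|\in L^4$ suffices. Two counterexamples show that these results are sharp: the exponent $4$ cannot be lowered, and for multiplicative noise even $|b|\in\bigcap_{p<\infty}L^p$ is not enough. For second order in time stochastic reaction-diffusion equations this makes a conditional result of Eisenhuth and Grothaus unconditional. It also extends their result to a larger range of parameters and from potentials of quadratic growth to $C^1$ potentials of exponential growth.
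\end{abstract}

\section{Introduction}

Let $U$ and $V$ be real separable Hilbert spaces. This article concerns the system
\begin{equation}\label{sde}
\begin{aligned}
\mathrm{d}X_t&=K_{21}Q_2^{-1}Y_t\dd t,\\
\mathrm{d}Y_t&=\Big(\sum_i\partial_{e_i}K_{22}(Y_t)e_i-K_{22}(Y_t)Q_2^{-1}Y_t-K_{12}Q_1^{-1}X_t-K_{12}D\Phi(X_t)\Big)\dd t\\
&\qquad+\sqrt{2K_{22}(Y_t)}\dd W_t
\end{aligned}
\end{equation}
on $W=U\times V$. Here $Q_1,Q_2$ are the covariances of Gaussian measures $\mu_1,\mu_2$, the operator $K_{12}=K_{21}^*$ couples position and velocity, and $K_{22}$ is a variable diffusion coefficient. The Kolmogorov operator $L^\Phi$ of \eqref{sde}, defined on the space $\C$ of smooth bounded cylinder functions, is dissipative in $L^2(\mu^\Phi)$, where $\mu^\Phi=e^{-\Phi}\mu_1\otimes\mu_2$. We ask when it is essentially m-dissipative, that is, when
\begin{equation}\label{range}
(1-L^\Phi)\C\quad\text{is dense in}\quad L^2(\mu^\Phi).
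\end{equation}
This property says that $L^\Phi$ determines a unique semigroup. It is the input for the hypocoercivity results and the construction of solutions in \cite{BEG,EG24}.

In finite dimensions, \eqref{range} is known for large classes of potentials that are locally Lipschitz on their domain, see \cite{DL06,CG10,BG21} and the recent article \cite{CGP}. In infinite dimensions, potentials with bounded gradient were treated in \cite{EG21,BEG}. The closest earlier result is \cite[Theorem 4.4]{EG24}, where Eisenhuth and Grothaus allow unbounded gradients under an assumption called App$(\Phi)$. It requires approximations of $\Phi$ with uniform bounds on derivatives up to order three, and several inequalities between the coefficients. It also requires $C_b^3$ solutions of the approximating resolvent equations, for one resolvent parameter common to all of them. In their application this last requirement is left as a conjecture, and the potential grows at most quadratically, up to finitely based perturbations. Convergence rates for singular wave equations were recently obtained in \cite{BDL} by lattice approximation, which does not use \eqref{range}.

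Much more is known for symmetric Dirichlet operators. There an $L^4$ condition on the drift gives essential self-adjointness \cite{LS92,DT00}, and examples of Eberle \cite{Eb} show that the exponent is sharp. See \cite{Na} for a recent result on $\Phi^4_2$, and \cite{St} for the non-symmetric, non-degenerate $L^1$ theory. Those gradient estimates rely on diffusion in all variables, which \eqref{sde} lacks.

Our conditions are stated in terms of
\[
b=K_{22}^{-1/2}K_{12}D\Phi .
\]
As in \cite{DL06,EG24}, we solve approximate resolvent equations and bound the velocity gradient of the solutions by means of the maximum principle. However, we never differentiate the force, and we need only approximate solutions, which always exist. Our results are the following.
\begin{itemize}
\item For all coefficients, \eqref{range} holds if $|b|$ has a majorant $w(u)\in L^4(\mu^\Phi)$ with $K_{22}^{-1/2}K_{12}Dw\in L^2(\mu^\Phi)$. For constant diagonal coefficients it holds if $|b|\in L^4(\mu_1)$. In $L^1(\mu^\Phi)$, the condition $|b|\in L^2(\mu^\Phi)$ always suffices (Theorem \ref{main}).
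\item For constant diagonal coefficients, \eqref{range} can fail although $|b|\in L^p(\mu_1)$ for all $p<4$. The same example shows that the exponents $(4,2)$ for the majorant cannot be replaced by $(p,p/2)$ with $p<4$ (Theorem \ref{cex1}).
\item For multiplicative noise, \eqref{range} can fail although $\Phi$ is bounded and $|b|\in L^p(\mu_1\otimes\mu_2)$ for all $p<\infty$ (Theorem \ref{cex2}).
\item The reaction-diffusion equations of \cite{EG24} are covered unconditionally, for $C^1$ potentials of exponential growth. The range of parameters now includes the damped wave equation with space-time white noise (Corollary \ref{rd}).
\end{itemize}
Thus the condition $|b|\in L^p(\mu_1\otimes\mu_2)$ guarantees \eqref{range} for constant diagonal coefficients exactly when $p\ge4$, and for general coefficients exactly when $p=\infty$.

\section{Preliminaries}

For $i=1,2$ let $\mu_i$ be a centred non-degenerate Gaussian measure with trace class covariance $Q_i$, and put $\mu=\mu_1\otimes\mu_2$. Let $(d_k)$ and $(e_k)$ be orthonormal eigenbases of $Q_1$ and $Q_2$, with eigenvalues $\lambda_{1,k}$ and $\lambda_{2,k}$. The spans of the first $n$ basis vectors are $U_n$ and $V_n$, the projections onto them are both written $P_n$, and $W_n=U_n\times V_n$.

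The space $\C$ consists of the functions $\varphi(P_nu,P_nv)$ with $n\in\N$ and $\varphi\in C_b^\infty(W_n)$. It is dense in $L^p$ of every finite Borel measure on $W$, $p<\infty$. We write $\C_U$ for its elements that do not depend on $v$, $\C_n$ for those with $\varphi\in C_c^\infty(W_n)$, and $\C_c=\bigcup_n\C_n$. The gradients in $u$ and $v$ are $D_1$ and $D_2$. The Sobolev space $W^{1,2}_{Q_1^\theta}(\mu_1)$ is the domain of the closure of $Q_1^\theta D$ in $L^2(\mu_1)$. Its elements have partial derivatives in $L^2(\mu_1)$.

We use two classical results.

\begin{lem}[Friedrichs; see {\cite[Lemma II.1]{DPL}}]\label{fried}
Let $p\in C^1(\R^m)$, let $\varphi\in L^2(\R^m)$ have compact support, and let $\rho_\delta$ be a standard mollifier. Then $\partial_i\big(p\,(\rho_\delta*\varphi)-\rho_\delta*(p\varphi)\big)\to0$ in $L^2$ as $\delta\to0$.
\end{lem}

\begin{lem}[{\cite[Theorem VIII.7.7]{DS}}]\label{hopf}
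Let $(p_t)$ be a strongly continuous Markov semigroup on $L^1$ of an invariant probability measure, and let $M\varphi=\sup_{t>0}t^{-1}\int_0^tp_s|\varphi|\dd s$. For $r>1$ we have $\|M\varphi\|_r\le C_r\|\varphi\|_r$, where $C_r$ depends only on $r$.
\end{lem}

\section{The Kolmogorov operator}

Throughout we work under the standing hypotheses of \cite[Section 3]{EG24}.

\begin{assum}\label{standing}
The operator $K_{12}\colon U\to V$ is bounded and $K_{21}=K_{12}^*$. Each $K_{22}(v)$ is bounded, symmetric and strictly positive, and $v\mapsto K_{22}(v)e_i$ is $C^1$. There is an infinite set $\mathcal N\subset\N$ such that for $n\in\mathcal N$
\[
K_{12}U_n\subset V_n,\qquad K_{21}V_n\subset U_n,\qquad K_{22}(v)V_n\subset V_n,
\]
and $K_{22}(v)|_{V_n}$ is a bounded function of $P_nv$ whose first derivatives grow at most linearly. The potential $\Phi$ is bounded from below, lies in $W^{1,2}_{Q_1^\theta}(\mu_1)$ for some $\theta\ge0$, and satisfies $\int e^{-\Phi}\dd\mu_1=1$.
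\end{assum}

For $f\in\C$ set $\Gamma(f)=(K_{22}D_2f,D_2f)$ and
\begin{align*}
Lf&=\sum_i\partial_{e_i}(K_{22}D_2f,e_i)-(v,Q_2^{-1}K_{22}D_2f)+(v,Q_2^{-1}K_{12}D_1f)-(u,Q_1^{-1}K_{21}D_2f),\\
L^\Phi f&=Lf-(D\Phi,K_{21}D_2f).
\end{align*}
All sums are finite. By \cite[Lemma 3.5]{BEG}, for $f,g\in\C$,
\begin{equation}\label{ibp}
-\int gL^\Phi f\dd\mu^\Phi=\int(K_{22}D_2f,D_2g)-(D_1f,K_{21}D_2g)+(D_2f,K_{12}D_1g)\dd\mu^\Phi .
\end{equation}
In particular
\begin{equation}\label{energy}
\int f(1-L^\Phi)f\dd\mu^\Phi=\int f^2+\Gamma(f)\dd\mu^\Phi .
\end{equation}
The same identities hold for $L$ and $\mu$. The operator $L^\Phi$ is a diffusion operator with invariant measure $\mu^\Phi$, see \cite[Section 3]{EG24}. By \cite[Lemmas 1.8 and 1.9]{Eb} it is therefore dissipative in $L^1$ and $L^2$, and a semigroup generated by its closure is sub-Markovian. Such a semigroup is conservative since $L^\Phi1=0$. By the Lumer--Phillips theorem, essential m-dissipativity is equivalent to density of $(1-L^\Phi)\C$.

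For $n\in\mathcal N$ let $b^{(n)}=K_{22}^{-1/2}K_{12}P_nD\Phi\in V_n$. The coefficients commute with the projections, so $P_nb^{(n')}=b^{(n)}$ for $n\le n'$. We put $|b|=\sup_n\|b^{(n)}\|_V$, and $b=\lim_nb^{(n)}$ where $|b|<\infty$. If $|b|<\infty$ a.e., then
\begin{equation}\label{pert}
L^\Phi f=Lf-(b,K_{22}^{1/2}D_2f),\qquad|L^\Phi f-Lf|\le|b|\,\Gamma(f)^{1/2}.
\end{equation}
For $w\in\C_U$ we write $|\nabla w|_K=\|K_{22}^{-1/2}K_{12}Dw\|_V$.

The coefficients are called \emph{diagonal} if $K_{12}d_k=\omega_k(\lambda_{1,k}\lambda_{2,k})^{1/2}e_k$ and $K_{22}e_k=a_k\lambda_{2,k}e_k$. The coordinates $x_k=\lambda_{1,k}^{-1/2}(u,d_k)$ and $y_k=\lambda_{2,k}^{-1/2}(v,e_k)$ are independent standard Gaussians under $\mu$. With $\partial_y^*=y-\partial_y$,
\begin{equation}\label{diag}
L^\Phi=\sum_k\Big(-\partial_{y_k}^*a_k\partial_{y_k}+\omega_k\big(y_k\partial_{x_k}-(x_k+\partial_{x_k}\Phi)\partial_{y_k}\big)\Big),
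\end{equation}
$\Gamma(f)=\sum_ka_k(\partial_{y_k}f)^2$ and $|b|^2=\sum_k\omega_k^2(\partial_{x_k}\Phi)^2/a_k$. We call $(x_k,y_k)$ a \emph{mode} with frequency $\omega_k$ and friction $a_k$. Conversely, take any frequencies and any positive frictions $a_k\in C_b^\infty$ that depend only on the velocities in a finite block of modes containing $k$. They define coefficients as in Assumption \ref{standing}, once the eigenvalues $\lambda_{i,k}$ are chosen to decrease fast enough.

\section{Essential m-dissipativity}

We shall assume one of the following two conditions.

\begin{ass}[Maj$(\Phi)$]
There are $w_i\in\C_U$, $i\in\N$, with $|b|\le\liminf_i|w_i|$ a.e.\ and
\[
\sup_i\big(\|w_i\|_{L^4(\mu^\Phi)}+\big\||\nabla w_i|_K\big\|_{L^2(\mu^\Phi)}\big)<\infty .
\]
\end{ass}

\begin{ass}[Int$(\Phi)$]
The coefficients are constant and diagonal, and $|b|\in L^4(\mu)$.
\end{ass}

If $b$ is bounded, Maj$(\Phi)$ holds with constant $w_i$. The first lemma takes the place of the solvability hypothesis in \cite{EG24}.

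\begin{lem}\label{approx}
Let $n\in\mathcal N$, let $c\colon W_n\to V_n$ be bounded and measurable, let $g\in C_b^\infty(W_n)$ and $\varepsilon>0$. There is $f\in\C_n$ with $\|f\|_\infty\le\|g\|_\infty$ and
\[
\big\|f-Lf+(c,K_{22}^{1/2}D_2f)-g\big\|_{L^2(\mu)}<\varepsilon .
\]
\end{lem}

\begin{proof}
We work on $W_n$. Put $Tf=f-Lf+(c,K_{22}^{1/2}D_2f)$ and $N=\Delta_u-(Q_1^{-1}u,D_1)$. On the ball $B_R$, the operator $T-R^{-1}N$ is uniformly elliptic, in divergence form, with bounded coefficients. By \cite[Theorems 8.1 and 8.3]{GT} there is $f_R\in H_0^1(B_R)$ with $(T-R^{-1}N)f_R=g$ and $|f_R|\le\|g\|_\infty$. Extend $f_R$ by zero. Testing with $f_R$ in $L^2(\mu)$ gives
\[
\int\Gamma(f_R)\dd\mu\le\|g\|_\infty^2+\|g\|_\infty\|c\|_\infty\int\Gamma(f_R)^{1/2}\dd\mu,
\]
so the left side is bounded in $R$. A weak limit $f$ as $R\to\infty$ satisfies $|f|\le\|g\|_\infty$, $\Gamma(f)\in L^1(\mu)$, $D_2f\in L^2_{\mathrm{loc}}$, and $Tf=g$ in the sense of distributions.

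Let $\zeta\in C_c^\infty(W_n;[0,1])$ equal $1$ on $B_1$, and let $\zeta_R=\zeta(\cdot/R)$. Then
\[
|T(\zeta_Rf)-\zeta_Rg|\le\|g\|_\infty\big(|L\zeta_R|+\|c\|_\infty\Gamma(\zeta_R)^{1/2}\big)+2\,\Gamma(f)^{1/2}\Gamma(\zeta_R)^{1/2}.
\]
For $R\ge1$ we have $\Gamma(\zeta_R)\le CR^{-2}$, while $L\zeta_R$ vanishes on $B_R$ and grows at most linearly, uniformly in $R$. Hence $T(\zeta_Rf)\to g$ in $L^2(\mu)$.

Fix $R$ and put $\tilde f=\zeta_Rf$. The operator $L$ consists of terms $\partial_{v_i}(p\,\partial_{v_j}\cdot)$ with $p\in C^1$, a divergence free linear vector field, and first order terms in $v$. Apply Lemma \ref{fried} with $\varphi=\partial_{v_j}\tilde f$ to the first kind and with $\varphi=\tilde f$ to the second. The remaining terms converge because $D_2\tilde f\in L^2$. Thus $T(\rho_\delta*\tilde f)\to T\tilde f$ in $L^2$. Mollification does not increase the supremum norm.
\end{proof}

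The next proposition is a perturbation theorem in which the lower order term is measured in the supremum norm.

\begin{prop}\label{crit}
Let $\nu\in\{\mu,\mu^\Phi\}$ and $|b|\in L^2(\nu)$. Then $(1-L^\Phi)\C$ is dense in $L^1(\mu^\Phi)$. It is dense in $L^2(\mu^\Phi)$ if there is $C$ such that
\begin{equation}\label{relbd}
\big\||b|\,\Gamma(f)^{1/2}\big\|_{L^2(\nu)}\le\tfrac12\|Lf\|_{L^2(\nu)}+C\|f\|_\infty\quad\text{for all }f\in\C_c .
\end{equation}
\end{prop}

\begin{proof}
All norms refer to $\nu$. Since $\Phi$ is bounded from below, $\mu^\Phi\le C\nu\le C'\mu$. Fix $g\in\C$. For large $n\in\mathcal N$ let $\mathcal F_n=\sigma(P_nu,P_nv)$. Let $c_n$ equal $P_n\mathbb E_\nu[b\mid\mathcal F_n]$ where this vector has norm at most $n$, and $0$ elsewhere. By martingale convergence, $c_n\to b$ in $L^2(\nu;V)$. Lemma \ref{approx} gives $f_n\in\C_n$ with $\|f_n\|_\infty\le\|g\|_\infty$ and
\begin{equation}\label{fn}
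Lf_n=f_n-g+(c_n,K_{22}^{1/2}D_2f_n)-\varepsilon_n,\qquad\|\varepsilon_n\|_2\to0 .
\end{equation}
By \eqref{pert},
\[
r_n:=(1-L^\Phi)f_n-g=\varepsilon_n+(b-c_n,K_{22}^{1/2}D_2f_n).
\]
From \eqref{energy}, \eqref{pert} and \eqref{fn} we get $\|\Gamma(f_n)^{1/2}\|_2^2\le C(1+\|\Gamma(f_n)^{1/2}\|_2)$. So $\Gamma(f_n)^{1/2}$ is bounded in $L^2$, and $r_n\to0$ in $L^1$. This proves the first claim.

Now assume \eqref{relbd}. The function $\Gamma(f_n)$ is $\mathcal F_n$-measurable, so Jensen's inequality gives $\|\,\|c_n\|_V\Gamma(f_n)^{1/2}\|_2\le\||b|\Gamma(f_n)^{1/2}\|_2$. Then \eqref{fn} and \eqref{relbd} yield $\|Lf_n\|_2\le C+\frac12\|Lf_n\|_2$. Hence $Lf_n$, $|b|\Gamma(f_n)^{1/2}$ and $r_n$ are bounded in $L^2$. Since $r_n\to0$ in $L^1$, it follows that $r_n\to0$ weakly in $L^2(\mu^\Phi)$. So $g$ lies in the weak closure of the subspace $(1-L^\Phi)\C$, which equals its norm closure.
\end{proof}

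The following estimate uses that the weight does not depend on the velocity.

\begin{lem}\label{weight}
For $f\in\C$ and $w\in\C_U$, with norms referring to $\mu^\Phi$,
\[
\int w^2\,\Gamma(f)\dd\mu^\Phi\le2\|f\|_\infty\|w\|_4^2\|L^\Phi f\|_2+4\|f\|_\infty^2\big\||\nabla w|_K\big\|_2^2 .
\]
\end{lem}

\begin{proof}
Take $g=w^2f$ in \eqref{ibp}. The two terms containing $D_1f$ cancel, and
\[
\int w^2\,\Gamma(f)\dd\mu^\Phi=-\int w^2fL^\Phi f\dd\mu^\Phi-2\int wf\,(D_2f,K_{12}Dw)\dd\mu^\Phi .
\]
The last term is at most $\frac12\int w^2\Gamma(f)\dd\mu^\Phi+2\|f\|_\infty^2\||\nabla w|_K\|_2^2$ in modulus.
\end{proof}

For additive noise we prove a dimension free Gagliardo--Nirenberg inequality. It combines a Bismut type estimate, obtained from an explicit control as in \cite{GW}, with the maximal function approach to interpolation inequalities of \cite{MS}.

\begin{lem}\label{GN}
There is an absolute constant $C$ such that, for all constant diagonal coefficients and all $f\in\C_c$,
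\[
\|\Gamma(f)\|_{L^2(\mu)}\le C\|f\|_\infty\|Lf\|_{L^2(\mu)} .
\]
\end{lem}

\begin{proof}
Let $f\in\C_n$. Let $(p_t)$ be the transition semigroup of the process $Z$ given by
\[
\mathrm{d}x_k=\omega_ky_k\dd t,\qquad\mathrm{d}y_k=-(\omega_kx_k+a_ky_k)\dd t+\sqrt{2a_k}\dd W_k,\qquad k\le n .
\]
Fix $t>0$ and a mode, and drop its index. Let $X''+aX'+\omega^2X=0$, $X(0)=0$, $X'(0)=1$. Both $(X')^2+\omega^2X^2$ and $(X'+aX)^2+\omega^2X^2$ are non-increasing. Hence $|X'|\le1$, $|X'+aX|\le1$ and $|X(s)|\le s$. Put $Y=\vartheta X$ with $\vartheta(s)=(1-s/t)^2$. Then $(\omega Y,Y')$ goes from $(0,1)$ at time $0$ to $(0,0)$ at time $t$, and
\[
c:=Y''+aY'+\omega^2Y=\vartheta''X+\vartheta'(2X'+aX)\quad\text{satisfies}\quad|c|\le4/t\quad\text{on }[0,t].
\]
Let $\xi\in\R^n$ be a unit vector. By linearity, adding $\tau\sqrt{a_k}\,\xi_k$ to each initial velocity has the same effect on $Z_t$ as subtracting $\tau\xi_k2^{-1/2}\int_0^\cdot c_k$ from each $W_k$. By the Cameron--Martin formula, for $\varphi\in C_c^\infty$,
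\[
\sum_k\sqrt{a_k}\,\xi_k\,\partial_{y_k}p_t\varphi=-\mathbb E[\varphi(Z_t)G],\qquad G=2^{-1/2}\sum_k\xi_k\int_0^tc_k\dd W_k .
\]
Here $G$ is centred Gaussian with variance at most $8/t$. H\"older's inequality gives
\[
\Gamma(p_t\varphi)^{1/2}\le Ct^{-1/2}\big(p_t|\varphi|^{3/2}\big)^{2/3}.
\]
Apply this to $f=p_tf-\int_0^tp_sLf\dd s$, and let $m=(M|Lf|^{3/2})^{2/3}$. By Jensen's inequality,
\[
\int_{r/2}^rs^{-1/2}\big(p_s|Lf|^{3/2}\big)^{2/3}\dd s\le\sqrt{2r}\,m .
\]
Summing over $r=2^{-i}t$, $i\ge0$, we obtain $\Gamma(f)^{1/2}\le C(t^{-1/2}\|f\|_\infty+t^{1/2}m)$ for all $t>0$. Optimising in $t$ at each point gives $\Gamma(f)\le C\|f\|_\infty m$. Finally $\|m\|_2\le C\|Lf\|_2$ by Lemma \ref{hopf} with exponent $4/3$.
\end{proof}

\begin{thm}\label{main}
Let Assumption \ref{standing} hold.
\begin{enumerate}
\item[(i)] If Maj$(\Phi)$ or Int$(\Phi)$ holds, then $(L^\Phi,\C)$ is essentially m-dissipative on $L^2(\mu^\Phi)$.
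\item[(ii)] If $|b|\in L^2(\mu^\Phi)$, then $(L^\Phi,\C)$ is essentially m-dissipative on $L^1(\mu^\Phi)$.
\end{enumerate}
In both cases the semigroup is sub-Markovian and conservative.
\end{thm}

\begin{proof}
Part (ii) is contained in Proposition \ref{crit}. For (i) we verify \eqref{relbd}. Let $f\in\C_c$ and $I=\||b|\Gamma(f)^{1/2}\|_{L^2(\nu)}$.

Under Maj$(\Phi)$ take $\nu=\mu^\Phi$. By Fatou's lemma $|b|\in L^4(\nu)$, so $I<\infty$. Lemma \ref{weight}, Fatou's lemma and \eqref{pert} give
\[
I^2\le C\|f\|_\infty(\|Lf\|_2+I)+C\|f\|_\infty^2 .
\]
Under Int$(\Phi)$ take $\nu=\mu$. Lemma \ref{GN} gives $I^2\le C\||b|\|_4^2\|f\|_\infty\|Lf\|_2$. In both cases Young's inequality yields \eqref{relbd}.
\end{proof}

\begin{rem}
In \cite[Sections 5 and 7]{EG24}, on hypocoercivity and the associated process, App$(\Phi)$ enters only through the conclusion of Theorem \ref{main}(i). Either of our two assumptions can therefore replace it there. We do not claim that App$(\Phi)$ implies one of them in the abstract setting. Section \ref{sec:rd} compares the results on the equations for which App$(\Phi)$ was designed.
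\end{rem}

\section{Optimality of the assumptions}

Both examples in this section are diagonal, and we describe them in the coordinates of \eqref{diag}. Let $\gs$ be the standard Gaussian density on $\R$. Let $\alpha$ be the smooth step function that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and equals $e^{-1/t}/(e^{-1/t}+e^{-1/(1-t)})$ in between. It satisfies $\alpha(1-t)=1-\alpha(t)$ and $\alpha'\le C\alpha(1+\log^2\alpha)$. Hence
\begin{equation}\label{gevrey}
0\le\alpha'\le C(B^2\alpha+e^{-B})\quad\text{for all }B\ge1 .
\end{equation}
Put $\chi(t)=\alpha(2-|t|)$.

\subsection{Additive noise}

\begin{thm}\label{cex1}
There are constant diagonal coefficients and a potential satisfying Assumption \ref{standing} such that $|b|\in L^p(\mu)$ for all $p<4$, but $(L^\Phi,\C)$ is not essentially m-dissipative on $L^2(\mu^\Phi)$. Moreover, $|b|\le\lim_iw_i$ a.e.\ for a sequence $w_i\in\C_U$ such that, for each $p\in[2,4)$, $w_i$ is bounded in $L^p(\mu)$ and $|\nabla w_i|_K$ is bounded in $L^{p/2}(\mu)$.
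\end{thm}

As in the one dimensional symmetric examples of \cite{Eb}, we use two regions that touch in such a way that smooth functions cannot separate them. Here they are two tubes running through infinitely many coordinates. The first lemma reduces the problem to the position variable, by means of the first corrector of the large friction limit. We write $\partial_k=\partial_{x_k}$.

\begin{lem}\label{transfer}
Let $\kappa_k>0$ and $\nu=e^{-\Phi}\mu_1$. Let $h$ be the $L^2(\nu)$-limit of functions in $\C_U$ whose partial derivatives converge in $L^2(\nu)$, to limits $\partial_kh$. Suppose that $J_k\in\C_U$ satisfy, with norms in $L^2(\nu)$,
\begin{gather}
\sum_k\kappa_k\|J_k-\partial_kh\|^2<\infty,\qquad\sum_k\kappa_k\|J_k\|^2=\infty,\label{J1}\\
\Big|\sum_k\kappa_k\int J_k\,\partial_kf\dd\nu\Big|\le C\|f\|\quad\text{for all }f\in\C_U.\label{J2}
\end{gather}
Then \eqref{range} fails for suitable constants $a_k,\omega_k>0$ with $\omega_k^2/a_k=\kappa_k$.
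\end{lem}

\begin{proof}
Choose $a_k$ so large that $\sum_ka_k^{-1}\kappa_k\big(\|J_k\|^2+\sum_l\kappa_l\|\partial_lJ_k\|^2\big)<\infty$. Then $\tilde h=h-\sum_k\omega_ka_k^{-1}y_kJ_k$ lies in $L^2(\mu^\Phi)$. Formula \eqref{ibp} extends by approximation to $g=h$ and $g=y_kJ_k$. For $f\in\C$ it gives
\begin{align*}
\int\tilde hL^\Phi f\dd\mu^\Phi
&=\sum_l\int\Big(\sqrt{\kappa_l}\,(J_l-\partial_lh)+\sum_k\sqrt{\kappa_k\kappa_l/a_k}\;y_k\partial_lJ_k\Big)\sqrt{a_l}\,\partial_{y_l}f\dd\mu^\Phi\\
&\quad-\sum_k\kappa_k\int J_k\,\partial_kf\dd\mu^\Phi .
\end{align*}
Let $\|f\|_+^2=\int f^2+\Gamma(f)\dd\mu^\Phi$. Using \eqref{J1}, and \eqref{J2} for $\int f\dd\mu_2$, we get $|(\tilde h,(1-L^\Phi)f)|\le C\|f\|_+$.

Put $G_N=\sum_{k\le N}\omega_ky_kJ_k$ and $S_N=\sum_{k\le N}\kappa_k\|J_k\|^2$. Then $(\tilde h,G_N)=-S_N$. Integration by parts in $y_k$ gives $|(G_N,f)|\le S_N^{1/2}\|f\|_+$. If \eqref{range} holds, choose $f_i\in\C$ with $(1-L^\Phi)f_i\to G_N$. By \eqref{energy}, $\limsup_i\|f_i\|_+\le S_N^{1/2}$. Hence $S_N\le CS_N^{1/2}$ for all $N$, which contradicts \eqref{J1}.
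\end{proof}

We fix
\[
\kappa_j=e^{j^2},\qquad\theta_j=e^{-4j+\sqrt j},\qquad M_j=e^{j^2-\frac12j^{3/2}},\qquad R_j=j^2 .
\]
Constants $C$ do not depend on $j$. The next lemma provides one segment of a tube. The segment enters along the $x$-axis, narrows, bends, and leaves along the $z$-axis.

\begin{lem}\label{bend}
For large $j$ there are a compact strip $D_j\subset[-\frac12,4]\times\R$ and functions $q,t$ and $r>0$ of $(x,z)$, smooth near $D_j$, with the following properties.
\begin{enumerate}
\item[(a)] The sides of $D_j$ are the curves $q=\pm4R_j$, and its ends lie on $x=4$ and $z=2$. The \emph{entrance} $D_j\cap\{x\ge2\}$ is $[2,4]\times[-4R_j,4R_j]$, and there $q=z$ and $t=M_j(6-x)$. The \emph{exit} $D_j\cap\{x\le\frac12,\,z\le4\}$ is $[-4R_j\theta_j,4R_j\theta_j]\times[2,4]$, and there $q=-x/\theta_j$ and $t=M_{j+1}(6-z)$.
\item[(b)] $r\,(\kappa_j\partial_xt,\kappa_{j+1}\partial_zt)=(-\partial_zq,\partial_xq)$.
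\item[(c)] On $D_j$ we have $\gs(q)\le C\gs(z)$, and $|z|$, $|\nabla q|$, $(|t|+|\nabla t|)/M_j$, $\kappa_jM_jr$ and $|\nabla\log r|$ are at most $e^{Cj}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\kappa_{j+1}/\kappa_j=e^{2j+1}$ and $e^\Lambda=(\theta_j\sqrt K)^{-1}$, so that $\Lambda=3j-\sqrt j-\frac12$. We first construct $q$ and an auxiliary function $s$ with
\begin{equation}\label{orth}
\partial_xq\,\partial_xs+K\,\partial_zq\,\partial_zs=0 .
\end{equation}

For $\frac12\le x\le4$ let $B(x)=\Lambda\alpha(2-x)$ and $c=7/(1-e^{-\Lambda})$, and let $\Theta_\tau$ be the flow of the vector field $B'$ on $\R$. Put
\[
q=c+e^{B(x)}(z-c),\qquad s=-\sqrt K\,\Theta_\tau(x)\quad\text{with}\quad\tau=-\frac{(z-c)^2}{2K}.
\]
The identity $\partial_\tau\Theta_\tau(x)=B'(x)\partial_x\Theta_\tau(x)$ gives \eqref{orth}. We have $s=-\sqrt Kx$ for $x\notin(1,2)$, $q=z$ for $x\ge2$, and $q=e^\Lambda(z-7)$ for $x\le1$. The number $z$ lies between $q$ and $c$, so $|z|\le\max(|q|,8)$. On $\{|q|\le4R_j\}$ we therefore have $|\tau|\,\|B'\|_{C^2}\to0$ as $j\to\infty$. Hence $\partial_x\Theta_\tau\in[\frac12,2]$, and the derivatives of $\Theta_\tau(x)$ in $(x,z)$ up to order two are bounded.

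For $x\le1$ use the variable $\xi=\sqrt Kx$. Fix, independently of $j$, a smooth embedded curve in the $(\xi,z)$-plane. It runs to the left along $z=7$ up to $\xi=1$, turns inside $[0,1]\times[6,7]$, and then runs down along $\xi=0$. Near the curve let $s$ be the arc length of the nearest point, normalised by $s=-\xi$ on the horizontal part. Let $n$ be the signed distance, equal to $z-7$ on that part, and put $q=e^\Lambda n$. Since $R_je^{-\Lambda}\to0$, these functions are smooth on $\{|q|\le4R_j\}$. Their gradients in $(\xi,z)$ are orthogonal, which is \eqref{orth}. They agree with the previous definitions for $\frac12\le x\le1$. On the vertical part $q=-x/\theta_j$ and $s=s_*-z$, with a fixed number $s_*$.

Let $D_j$ be the part of $\{|q|\le4R_j\}$ between $x=4$ and $z=2$. Put $t=H(s)$, where
\[
H(s)=(1-\beta)M_j(6+s/\sqrt K)+\beta M_{j+1}(6-s_*+s),\qquad\beta=\alpha(s-s_*+5).
\]
Where $\beta$ varies, the second affine function exceeds the first, because $M_{j+1}/M_j\to\infty$. Thus $H'\ge M_j/\sqrt K$, and $|H|+|H'|+|H''|\le CM_{j+1}$ on the range of $s$. This gives (a). By \eqref{orth} the two vectors in (b) are parallel. They do not vanish, and they point in the same direction on the entrance. This defines $r>0$. The derivatives of $q$ and $t/M_j$ up to order two are at most $e^{Cj}$, and their gradients have length at least $e^{-Cj}$. Together with $|z|\le\max(|q|,8)$ this gives (c).
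\end{proof}

\begin{proof}[Proof of Theorem \ref{cex1}]
Fix $j_0$ so large that Lemma \ref{bend} applies and $8R_j\theta_j\le\frac12$ for $j\ge j_0$. All products below start at $k=j_0$. We write $q_j,t_j,r_j$ for the functions of Lemma \ref{bend} evaluated at $(x_j,x_{j+1})$, and $\check f(x)=f(-x)$.

\emph{Step 1: construction.} For $m=2,3$ define $A_m$ on $D_j$ as $1-\alpha(x-m)$ on the entrance, $\alpha(z-m)$ on the exit, and $1$ elsewhere. Put
\[
G_j(q)=\gs(q)\chi(q/R_j),\qquad\psi_j(x)=\theta_j^{-1}G_j(x/\theta_j),\qquad\eta_j(x)=\chi\big(x/(2R_j\theta_j)\big).
\]
For $(x_j,x_{j+1})\in D_j$ define
\[
h_j=A_2\,\chi\Big(\frac{q_j}{2R_j}\Big)\,t_j\prod_{k<j}\eta_k(x_k),\qquad
\varrho_j=\frac{A_3\,G_j(q_j)\,r_j}{\gs(x_j)\gs(x_{j+1})}\prod_{k<j}\frac{\psi_k(x_k)}{\gs(x_k)},
\]
and extend both by zero. They belong to $\C_U$. Set
\begin{gather*}
h=\sum_{j\ge j_0}(h_j-\check h_j),\qquad\varrho_*=\sum_{j>j_0}(\varrho_j+\check\varrho_j),\qquad
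\varepsilon=\exp\Big(-\sum_{j\ge j_0}j^2\prod_{k<j}\eta_k(x_k/2)\Big),\\
\varrho=\varrho_*+\varepsilon,\qquad\Phi=-\log\varrho+\mathrm{const},\qquad J_k=\varrho_*\,\partial_kh/\varrho .
\end{gather*}

Let $E_j=\{|x_k|\le8R_k\theta_k\text{ for }j_0\le k<j\}$. Then
\begin{equation}\label{meas}
\mu_1(E_j)\le\exp\big(-2j^2+\tfrac23j^{3/2}+Cj\log j\big).
\end{equation}
The functions $h_j$ and $\varrho_j$ are supported in $E_j\setminus E_{j+2}$, so all sums are locally finite outside the null set $\bigcap_jE_j$. Moreover
\begin{equation}\label{floor}
\varepsilon\ge e^{-j^3}\ \text{outside }E_{j+1},\qquad\varepsilon\le Ce^{-j^3/3}\ \text{on }\supp h_j .
\end{equation}

We claim that for $j>j_0$
\begin{equation}\label{local}
h=h_{j-1}+h_j=t_j\quad\text{on the open set }\{\varrho_j>0\},
\end{equation}
and that all other terms of $h$ vanish there. On the support of $h_i$ or $\varrho_i$, the first coordinate of index at least $j_0$ and modulus greater than $\frac12$ is positive and has index $i$ or $i+1$. So only $h_{j-1}$, $h_j$ and $h_{j+1}$ can be non-zero on $\{\varrho_j>0\}$. On this set $\eta_k(x_k)=1$ for $k<j$, and $|q_j|<2R_j$. If $h_{j+1}\ne0$, then $(x_j,x_{j+1})$ lies in the exit of $D_j$ and $x_{j+1}<3$, so that $A_3=0$. This excludes $h_{j+1}$. If $x_j\le2$, then $h_{j-1}=0$ and $h_j=t_j$. If $x_j>2$, then $(x_{j-1},x_j)$ lies in the exit of $D_{j-1}$, so $h_{j-1}=\alpha(x_j-2)t_j$ and $h_j=(1-\alpha(x_j-2))t_j$. This proves the claim. It also shows that $\varrho_*\,\partial_kh_j=0$ for $k<j$.

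\emph{Step 2: the potential.} The function $\varrho_j$ is the product of at most $j+2$ cut-off factors made from $\alpha$ and a positive function $p_j$. By Lemma \ref{bend}(c), on $\supp\varrho_j$,
\[
p_j\le\frac{e^{Cj}}{\kappa_jM_j}\prod_{k<j}\theta_k^{-1}\le e^{-\frac16j^{3/2}+Cj},\qquad|\nabla\log p_j|\le e^{Cj}.
\]
Hence $\varrho$ is bounded, and $\Phi$ is bounded from below. By \eqref{gevrey} with $B=(j+1)^3$,
\[
|\nabla\varrho_j|\le e^{Cj}\big(\varrho_j+e^{-(j+1)^3}\big).
\]
On $E_j\setminus E_{j+1}$, the function $\varrho$ depends locally only on $x_{j_0},\dots,x_{j+1}$, and $|\nabla\log\varepsilon|\le e^{Cj}$. Together with \eqref{floor} this gives, on $E_j\setminus E_{j+1}$,
\begin{equation}\label{bbound}
|\Phi|\le Cj^3,\qquad|b|=\Big(\sum_k\kappa_k(\partial_k\Phi)^2\Big)^{1/2}\le\kappa_j^{1/2}e^{Cj}.
\end{equation}
By \eqref{meas}, $|b|\in L^p(\mu_1)$ for all $p<4$.

Truncating the sums in $\varrho_*$ and $\varepsilon$ at $j=N$ gives $\Phi_N\in\C_U$ with $\Phi_N=\Phi$ outside $E_{N+1}$. On $E_{N+1}$ the same estimates give $|\Phi_N|+|\nabla\Phi_N|\le e^{CN}$. Hence $\Phi_N\to\Phi$ in $W^{1,2}_{Q_1^{1/2}}(\mu_1)$. By \eqref{local}, only $\varrho_{k-1}$, $\varrho_k$ and their reflections contribute to $\varrho_*\partial_kh$. On their supports $\Phi=\Phi_{k+1}$, so $J_k\in\C_U$.

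For the majorant take $w_i=\sum_{j_0\le j\le i}\kappa_j^{1/2}e^{Cj}\prod_{k<j}\eta_k(x_k/4)$. The $j$-th term dominates $|b|$ on $E_j\setminus E_{j+1}$. Its support has measure bounded as in \eqref{meas}, and its gradient satisfies $|\nabla\cdot|_K\le\kappa_je^{Cj}$. The asserted bounds on $w_i$ follow.

\emph{Step 3: condition \eqref{J1}.} Write $|\nabla f|_\kappa^2=\sum_k\kappa_k(\partial_kf)^2$. By \eqref{meas} and Lemma \ref{bend}(c),
\[
\int h_j^2\dd\mu_1\le M_j^2e^{Cj}\mu_1(E_j)\le e^{-\frac13j^{3/2}+Cj\log j}.
\]
By \eqref{floor}, $\int\varepsilon|\nabla h_j|_\kappa^2\dd\mu_1\le e^{Cj^2-j^3/3}$. So the series for $h$ converges in $L^2(\nu)$. The series for $\partial_kh$ converges as well, because $\varrho_*\partial_kh_j=0$ for $j>k$. Furthermore
\[
\sum_k\kappa_k\int(J_k-\partial_kh)^2\varrho\dd\mu_1\le\int\varepsilon|\nabla h|_\kappa^2\dd\mu_1<\infty .
\]
On the entrance, $r_j=(\kappa_jM_j)^{-1}$. Integrating over the part $2\le x_j\le3$ gives
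\[
\int\varrho\,|\nabla h|_\kappa^2\dd\mu_1\ge M_j\prod_{k\le j}\int_\R G_k\ge M_j/C
\]
for every $j>j_0$. The left side is therefore infinite, and \eqref{J1} follows.

\emph{Step 4: condition \eqref{J2}.} The planar field $A_3G_j(q)(-\partial_zq,\partial_xq)$ is smooth and compactly supported. Its divergence is $\alpha'(x-3)G_j(z)-\psi_j(x)\alpha'(z-3)$. Put
\[
\nu_j=\frac{\alpha'(x_j-3)}{\gs(x_j)}\prod_{k<j}\frac{\psi_k(x_k)}{\gs(x_k)},\qquad\chi_j=\chi(x_{j+1}/R_j).
\]
By Lemma \ref{bend}(b), for $f\in\C_U$,
\[
\sum_k\kappa_k\int\varrho_j\,\partial_kt_j\,\partial_kf\dd\mu_1=\int f\,(\nu_{j+1}-\chi_j\nu_j)\dd\mu_1 .
\]
Let $f$ depend only on $x_1,\dots,x_N$, with $N>j_0$. Summing over $j_0<j\le N$, using \eqref{local} and adding the reflected terms, we obtain
\[
\sum_k\kappa_k\int J_k\,\partial_kf\,\varrho\dd\mu_1=\int(f-\check f)\Big(\nu_{N+1}-\nu_{j_0+1}+\sum_{j_0<j\le N}(1-\chi_j)\nu_j\Big)\dd\mu_1 .
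\]
The term with $\nu_{N+1}$ vanishes: integrating out $x_{N+1}$ leaves an even function, while $f-\check f$ is odd. On $\supp\nu_j$ we have $\nu_j\le e^{Cj^2}$ and $\varrho\ge e^{-j^3}$. Hence $\int\nu_{j_0+1}^2\varrho^{-1}\dd\mu_1<\infty$ and
\[
\int(1-\chi_j)^2\nu_j^2\,\varrho^{-1}\dd\mu_1\le e^{Cj^2+j^3}\mu_1(|x_{j+1}|>j^2)\le2e^{Cj^2+j^3-j^4/2}.
\]
Since $\varrho$ is even, the Cauchy--Schwarz inequality gives \eqref{J2}. Lemma \ref{transfer} completes the proof.
\end{proof}

\subsection{Multiplicative noise}

\begin{thm}\label{cex2}
There are diagonal coefficients and a bounded potential satisfying Assumption \ref{standing} such that $|b|\in L^p(\mu)$ for all $p<\infty$, but $(L^\Phi,\C)$ is not essentially m-dissipative on $L^2(\mu^\Phi)$.
\end{thm}

The proof cancels a defect repeatedly by the product of a concentrated force and a concentrated density, in the spirit of convex integration for transport equations \cite{MSz}. Each step moves the defect into new modes.

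\begin{proof}
A \emph{finite system} is an operator $\cL$ of the form \eqref{diag} with finitely many modes, a potential in $C_b^\infty$, and frictions in $C_b^\infty$ that are bounded away from zero. Adjoints and $L^2$ norms refer to $\mu$. Let $\mathcal S$ be the class of smooth functions of finitely many modes all of whose derivatives grow at most polynomially. Let $\|\cdot\|_-$ be the dual of the norm $\|f\|_+=(\int f^2+\Gamma(f)\dd\mu)^{1/2}$ of the system under consideration. Thus
\[
\|e\|_-\le\|e\|_2,\qquad\|\partial_{y_k}^*e\|_-\le\|e/\sqrt{a_k}\|_2,
\]
and $\|e\|_-$ does not change when further modes are added.

At each stage we have two finite systems $\cL^\pm$ that differ only in the constant friction $\gamma^\pm$ of their last mode. We also have functions $h^\pm,A\in\mathcal S$ of their modes with
\begin{equation}\label{ind}
\big\|(1-\cL^\pm)^*h^\pm\mp A\big\|_-<\tfrac1{10}.
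\end{equation}
We start with one mode, $\omega=\gamma^\pm=1$, zero potential, $h^\pm=\pm1$ and $A=1$. Each step adds two modes. Its parameters are chosen in this order: $c$ small, $N$ large, $\Lambda$ large, $\epsilon$ small, and a new friction $\tilde\gamma^+$ large. Constants $C$ depend only on the previous stage. The symbols $O$ and $o$ refer to $\epsilon\to0$.

\emph{Step 1: gluing.} Add a mode $(s,w)$ with frequency $\epsilon^2$ and friction
\[
a(w)=c\epsilon+(N-c\epsilon)\,\alpha(|w|/\epsilon-1).
\]
With $\vartheta=\alpha(w/\epsilon)$, replace $\gamma^\pm$ by $\vartheta\gamma^++(1-\vartheta)\gamma^-$. Call the resulting system $\cL$, and put $h=\vartheta h^++(1-\vartheta)h^-$.

Consider $(1-\cL)^*h$. For $w\notin[0,\epsilon]$, the contribution of the identity and the old modes is described by \eqref{ind}. For $w\in[0,\epsilon]$, it has $L^2$ norm $O(\sqrt\epsilon)$. The new mode contributes
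\[
\partial_w^*\big(a\vartheta'(h^+-h^-)\big)-\epsilon^2s\,\vartheta'(h^+-h^-),
\]
whose norm $\|\cdot\|_-$ is at most $C\sqrt c+o(1)$. Hence, for small $c$ and $\epsilon$,
\begin{equation}\label{glued}
\big\|(1-\cL)^*h-A\sign(w)\big\|_-<\tfrac1{10},
\end{equation}
with a margin that does not depend on $N$, $\Lambda$ or $\epsilon$.

We have $\sign(w)=\partial_w^*r$ for the bounded Lipschitz function $r(w)=\gs(w)^{-1}\int_{|w|}^\infty\gs$. Let $\beta(w)=r(0)\chi(w/2\epsilon)$. Then $\|(r-\beta)/\sqrt a\|_2\le CN^{-1/2}+o(1)$. So for large $N$,
\begin{equation}\label{layer}
(1-\cL)^*h=\partial_w^*(A\beta)+e,\qquad\|e\|_-<\tfrac1{10},
\end{equation}
again with a fixed margin.

\emph{Step 2: a new force.} Add a mode $(x,y)$ with frequency $R=\epsilon^{-5}$ and friction $\tilde\gamma^-=R$ or $\tilde\gamma^+\ge R$. Denote its operator without potential by $\mathcal M^\pm$. Fix $\varsigma_1,\varsigma_2\in C_b^\infty(\R)$ such that $1,\varsigma_1,\varsigma_2$ are orthonormal in $L^2(\gs)$. With $F=\Lambda\sqrt{c\epsilon}$, add to the potential the function
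\[
\psi=F\epsilon^3\big(\sin(s/\epsilon^5)\,\varsigma_1(x)+\cos(s/\epsilon^5)\,\varsigma_2(x)\big).
\]
Then $\epsilon^2\partial_s\psi=F\Xi$, where $\Xi=\cos(s/\epsilon^5)\varsigma_1(x)-\sin(s/\epsilon^5)\varsigma_2(x)$. The Gaussian means in $x$ of $\Xi$ and $\Xi^2$ are $0$ and $1$. The new systems $\tilde\cL^\pm$ satisfy
\begin{equation}\label{newadj}
(1-\tilde\cL^\pm)^*u=(1-\cL)^*u+\partial_w^*(F\Xi u)+\partial_y^*(R\,\partial_x\psi\,u)-(\mathcal M^\pm)^*u .
\end{equation}
The two new components of $b$ obey
\begin{equation}\label{newb}
\frac{F|\Xi|}{\sqrt a}\le C\Lambda\ind_{\{|w|\le2\epsilon\}}+O(\sqrt\epsilon),\qquad
\frac{R|\partial_x\psi|}{\sqrt\gamma}=O(\epsilon)\quad\text{for any friction }\gamma\ge R .
\end{equation}
So the third term in \eqref{newadj} has norm $O(\epsilon)\|u\|_2$. Since $|h|\le|h^+|+|h^-|$, we also have $\|\partial_w^*(F\Xi h)\|_-=o(1)$.

\emph{Step 3: new densities.} Put
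\[
m=-\frac{2A\beta\Xi}{F},\qquad\tilde A=\partial_w^*\big(A\beta(1-2\Xi^2)\big)+(1-\cL)^*m,\qquad\tilde h^+=h+m .
\]
Then $\|m\|_2\le C/(\Lambda\sqrt c)$, which is small for large $\Lambda$. Moreover $(\mathcal M^+)^*m=-\partial_y^*(R\,\partial_xm)$ has arbitrarily small norm $\|\cdot\|_-$ once $\tilde\gamma^+$ is large. By \eqref{layer} and \eqref{newadj}, the pair $\tilde h^+,\tilde A$ satisfies \eqref{ind} for $\tilde\cL^+$.

For the other sign consider
\[
\Sigma=\tilde A+\partial_w^*(A\beta)=2\,\partial_w^*\big(A\beta(1-\Xi^2)\big)+(1-\cL)^*m .
\]
This is a finite sum of terms $\epsilon^{-\sigma}u\,\varphi(w/\epsilon)\,\tau(s/\epsilon^5)\,\varsigma(x)$. Here $u\in\mathcal S$ depends on the old modes and on $s$, $\varphi\in C_c^\infty(\R)$, and $\tau$ is a trigonometric polynomial, all independent of $\epsilon$. The factor $\varsigma$ is one of $\varsigma_1$, $\varsigma_2$, $\varsigma_1^2-1$, $\varsigma_2^2-1$, $\varsigma_1\varsigma_2$. Such a term has $L^2$ norm $O(\epsilon^{1/2-\sigma})$. The operator $\cL^*$ preserves this form and raises $\sigma$ by at most $2$. Since $m$ has $\sigma=\frac12$, all terms of $\Sigma$ have $\sigma\le\frac52$.

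Each $\varsigma$ has mean zero. Replacing it by $\gs(x)^{-1}\int_x^\infty\varsigma\gs$ produces $J\in\mathcal S$ with $\partial_x^*J=\Sigma$ and
\[
\|J\|_2+\|\partial_xJ\|_2=O(\epsilon^{-2}),\qquad\|(1-\cL)^*J\|_2=O(\epsilon^{-4}).
\]
Put $m'=yJ/R$ and $\tilde h^-=h+m'$. Then $\|m'\|_2=O(\epsilon^3)$. Integration by parts gives
\[
(\mathcal M^-)^*m'=\Sigma-\partial_y^*(J+y\,\partial_xJ),
\]
and the last term has norm $O(\epsilon^{-2}R^{-1/2})=o(1)$. The other terms of \eqref{newadj} with $u=m'$ are $O(\epsilon)$. Hence, up to an error that is $o(1)$ in $\|\cdot\|_-$,
\[
(1-\tilde\cL^-)^*\tilde h^-=\partial_w^*(A\beta)+e-\Sigma=-\tilde A+e .
\]
So \eqref{ind} holds at the new stage for both signs.

\emph{Step 4: the limit.} Let $\cL_n$, $h_n$ and $\psi_n$ be the objects $\cL$, $h$ and $\psi$ of the $n$-th step. We have $h_1=2\vartheta-1$, and $|h_{n+1}-h_n|\le|m|+|m'|$ with $m,m'$ from the $n$-th step. We can therefore arrange that $h_n\to h_\infty$ in $L^2(\mu)$ with $\|h_\infty\|_2\ge\frac12$. We can also arrange that $\sum_n\|\psi_n\|_\infty\le\frac14$, and that the functions in \eqref{newb} have $L^n(\mu)$ norm at most $2^{-n}$ in the $n$-th step.

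Let $\Phi=\sum_n\psi_n+\mathrm{const}$ be normalised. Then $|\Phi|\le\frac12$ and $|b|\in L^p(\mu)$ for all $p<\infty$. Each friction depends on one velocity only, that of the same mode or of the next one. For rapidly decreasing eigenvalues, $\Phi\in W^{1,2}_{Q_1}(\mu_1)$ and Assumption \ref{standing} holds.

Let $f\in\C$. For large $n$ we have $L^\Phi f=\cL_nf$, and $f$ is orthogonal to the term $A\sign(w)$ of the $n$-th step. So \eqref{glued} gives in the limit
\[
\Big|\int h_\infty(1-L^\Phi)f\dd\mu\Big|\le\tfrac1{10}\|f\|_+\le\tfrac4{10}\|(1-L^\Phi)f\|_{L^2(\mu)},
\]
where we used \eqref{energy} and $e^{|\Phi|}\le2$. If \eqref{range} held, this would imply $\|h_\infty\|_2\le\frac4{10}$, a contradiction.
\end{proof}

\begin{rem}
By Theorem \ref{main}(ii), both examples are essentially m-dissipative on $L^1(\mu^\Phi)$. Both use infinitely many modes and unbounded frictions. We do not know the optimal exponent in finite dimensions. Nor do we know whether $|b|\in L^4(\mu)$ suffices for constant coefficients that are not diagonal.
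\end{rem}

\section{Degenerate stochastic reaction-diffusion equations}\label{sec:rd}

Let $U=V=L^2(0,1)$, let $Q=(-\partial_\xi^2)^{-1}$ with Dirichlet boundary conditions, and let $d_k=e_k=\sqrt2\sin(k\pi\,\cdot)$. Take $Q_i=Q^{\alpha_i}$ with $\alpha_1,\alpha_2>\frac12$.

\begin{cor}\label{rd}
Let $\phi\in C^1(\R)$ be bounded from below, with $|\phi'(t)|\le\ell e^{\ell|t|}$ for some $\ell>0$. Let $\Phi(u)=\int_0^1\phi(u(\xi))\dd\xi+\mathrm{const}$ be normalised. Let the coefficients be as in Assumption \ref{standing}, with $K_{22}(v)\ge cK_{12}K_{21}$ for some $c>0$ and all $v$. Then $(L^\Phi,\C)$ is essentially m-dissipative on $L^2(\mu^\Phi)$.
\end{cor}

\begin{proof}
Under $\mu_1$, the variable $(P_iu)(\xi)$ is centred Gaussian with variance at most $2\operatorname{tr}Q_1$. So $e^{|P_iu(\xi)|}$ is bounded in every $L^p(\mu_1\otimes\mathrm{d}\xi)$, $p<\infty$. By Vitali's theorem, $\phi(P_iu)\to\phi(u)$ and $\phi'(P_iu)\to\phi'(u)$ in $L^2(\mu_1\otimes\mathrm{d}\xi)$. The $C^1$ cylinder function $\Phi\circ P_i$ has gradient $P_i\phi'(P_iu)$. Hence $\Phi\in W^{1,2}(\mu_1)$ and $D\Phi=\phi'(u)$.

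The hypothesis on the coefficients gives $\|K_{22}^{-1/2}K_{12}\|\le c^{-1/2}$ on every block. Therefore $|b|\le CI(u)$, where $I(u)=\int_0^1\cosh(2\ell u(\xi))\dd\xi$. Choose smooth functions $\tau_i$ with $0\le\tau_i'\le1$ that equal the identity on $[0,i]$ and are constant on $[i+1,\infty)$. Put $w_i=C\tau_i(I(P_iu))$. Since $I$ is smooth and proper on $U_i$, we have $w_i\in\C_U$. Since $I$ is lower semicontinuous on $U$, we have $\liminf_iw_i\ge CI$. Finally $0\le w_i\le CI(P_iu)$ and $|\nabla w_i|_K\le C'\|\sinh(2\ell P_iu)\|_U$, and both are bounded in every $L^p(\mu_1)$, $p<\infty$. So Maj$(\Phi)$ holds, and Theorem \ref{main} applies.
\end{proof}

In \cite[Section 6]{EG24} the coefficients are $K_{12}=Q^{\sigma_1}$ and $K_{22}(v)=Q^{\alpha_2}+Q^{\sigma_2}+Q^{\sigma_3}\Psi(v)$, with $\Psi(v)\ge0$ diagonal and $\sigma_i\ge0$. Corollary \ref{rd} applies to them as soon as
\begin{equation}\label{param}
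2\sigma_1\ge\min\{\alpha_2,\sigma_2\}.
\end{equation}
The following table compares the two results.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
&\cite[Section 6]{EG24}&Corollary \ref{rd}\\\hline
$2\sigma_1-\min\{\alpha_2,\sigma_2\}$&$\ge\frac12$&$\ge0$\\
further restrictions&on $\sigma_1$ and $\sigma_3$&none\\
regularity of $\phi$&$C^4$&$C^1$\\
growth of $\phi$&at most quadratic&at most exponential\\
solvability App$(\Phi3)$&conjectured&not needed
\end{tabular}
\end{center}
The finitely based perturbations of polynomial growth allowed in \cite{EG24} are covered as well, since their gradients are also bounded by a multiple of $I$. We make no claim when \eqref{param} fails.

The choice $\alpha_1=1$, $K_{22}=Q_2$, $K_{12}=Q_2^{1/2}$ is a borderline case of Corollary \ref{rd}. It turns \eqref{sde} into the damped wave equation
\[
\partial_t^2X+\partial_tX=\partial_\xi^2X-\phi'(X)+\sqrt2\,\dot W
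\]
with space-time white noise. So smooth cylinder functions are a core for its generator in $L^2$ of the Gibbs measure, for instance for $\phi(t)=(t^2-1)^2$ and $\phi(t)=\cosh t$.

\end{document}
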